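\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{table}{section}
\DeclareMathOperator{\res}{res}
\allowdisplaybreaks

\begin{document}

\title{All elliptic traveling waves and a new periodic structure of the perturbed Burgers--Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider traveling waves of the perturbed Burgers--Korteweg--de Vries equation. Kudryashov and Sinelshchikov constructed elliptic solutions of orders two, four and six under three constraints on the parameters, and noted that any order might occur. We determine the elliptic solutions of every order for all values of the parameters, apart from the integrable Lax case. They form two families of order two and one isolated solution of order four. As a consequence, every smooth real elliptic wave is cnoidal. We also construct an exact smooth periodic wave which is not cnoidal.
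\end{abstract}

\noindent
Key words: perturbed Burgers--Korteweg--de Vries equation; elliptic solutions; Laurent series; periodic structures.

\section{Introduction}

Long waves of small amplitude in media with dispersion and dissipation obey the Burgers--Korteweg--de Vries equation at leading order. The next order gives a fifth--order equation, which arises for a liquid with gas bubbles \cite{KS14} and for a film on an inclined plane \cite{DL}. Its canonical form is \cite{KS}
\begin{equation}
v_t+30v^2v_x-\mu_1v_{xx}-\sigma v_{xxx}+10vv_{xxx}+20v_xv_{xx}-\mu_2(vv_x)_x+\mu_3v_{xxxx}+v_{xxxxx}=0.
\label{pde}
\end{equation}
The film corresponds to $\mu_1<0$, $\mu_2<0$, $\mu_3>0$. Traveling waves $v=y(z)$, $z=x-C_0t$, satisfy
\begin{equation}
y''''+10yy''+5y'^2+10y^3+\mu_3y'''-\mu_2yy'-\sigma y''-\mu_1y'-C_0y+C_1=0.
\label{ode}
\end{equation}
At $\mu_1=\mu_2=\mu_3=\sigma=0$ Eq.~\eqref{pde} is the Lax equation, whose elliptic traveling waves belong to the theory of finite--gap potentials \cite{GW}. We exclude this case throughout. Otherwise the parameters are arbitrary complex numbers.

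Let us recall what is known. Kudryashov and Sinelshchikov \cite{KS} found elliptic solutions of Eq.~\eqref{ode} of orders two, four and six at $\mu_2=-6\mu_3$ and at $\mu_2=-2\mu_3$, and one solution of order four at $\mu_3=0$. They observed that the Laurent series of solutions contain arbitrary constants, so that no order is excluded in advance. Moreover, the vanishing of the sum of residues of $y$ allows infinitely many other ratios $\mu_2/\mu_3$.

The standard proofs that a list of elliptic solutions is complete require the number of Laurent series to be finite \cite{Er,DK11,CMNW}. When it is infinite, solutions of a prescribed order can still be found \cite{DK12}; see also \cite{De} on equations without the finiteness property. We know of no bound on the order for Eq.~\eqref{ode}, and of no result for the other ratios $\mu_2/\mu_3$.

Our aim is to find all elliptic solutions of Eq.~\eqref{ode}, with no restriction on the order. We prove that they are given by formulas \eqref{solI}--\eqref{solIII} below. We use residue conditions in the manner of Hone \cite{Hone}. To bound the number of poles we add a dimension count, modeled on Castelnuovo's bound for the genus of a space curve \cite[Ch.~III]{ACGH}. It turns out that all smooth periodic waves of \cite{KS} are cnoidal. We then construct a smooth periodic wave \eqref{new} of a different type.

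In Section 2 we derive the Laurent series and the residue conditions. Section 3 deals with the number of poles. Section 4 contains the classification and the new wave, and the last section summarizes the results. Long expressions are collected in the appendices.

\section{Laurent series and residue conditions}

We put $y=-2u$, $C=C_0$, $D=C_1/2$ and obtain
\begin{equation}
u''''-20uu''-10u'^2+40u^3+\mu_3u'''+2\mu_2uu'-\sigma u''-\mu_1u'-Cu=D.
\label{u}
\end{equation}
The leading terms can balance only at a double pole. Substituting $u=\sum_{n\ge0}u_nz^{n-2}$ we get
\begin{equation}
\begin{gathered}
(n-2)(n-3)(n-4)(n-5)u_n-10\sum_{i+j=n}\big[(n-4)(n-5)-(i-2)(j-2)\big]u_iu_j\\
+(n-5)\Big[\mu_3(n-3)(n-4)u_{n-1}+\mu_2\sum_{i+j=n-1}u_iu_j-\sigma(n-4)u_{n-2}-\mu_1u_{n-3}\Big]\\
+40\sum_{i+j+l=n}u_iu_ju_l-Cu_{n-4}=D\delta_{n6}.
\end{gathered}
\label{rec}
\end{equation}
There are poles of two kinds, and we mark the second kind by a hat:
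\[
u_0=1,\quad u_1=p=-\frac{\mu_2+6\mu_3}{14};\qquad \hat u_0=3,\quad \hat u_1=q=\frac{\mu_2+2\mu_3}{14}.
\]
The coefficient of $u_n$ in \eqref{rec} is $(n+1)(n-2)(n-5)(n-8)$ for the first kind and $(n+3)(n+1)(n-8)(n-10)$ for the second. At any pole we define
\begin{gather*}
\rho=\tfrac12\res u^2=u_0u_3+u_1u_2,\qquad P=\res u'^2=-12u_0u_5-4u_1u_4,\\
Q=\res u''^2=240u_0u_7+48u_1u_6,\\
R=\res u^2u''=32u_0^2u_7+40u_0u_1u_6+(24u_0u_2+10u_1^2)u_5+16u_0u_3u_4+8u_1u_2u_4+2u_1u_3^2.
\end{gather*}
Multiplying Eq.~\eqref{u} by $u'$ and taking the residue, we find that at each pole
\begin{equation}
\mu_3Q+\mu_2R+\mu_1P=0.
\label{local}
\end{equation}

Let $u$ be a nonconstant elliptic solution. Let $n_1$ and $n_2$ be the numbers of its poles of the two kinds modulo the lattice of \emph{all} its periods. Different poles then have different Laurent series. The sums of $u_1,\rho,P,Q,R$ over all poles vanish. In particular, $n_1p+n_2q=0$.

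\subsection{The case of $pq=0$}
\label{s:pq}

At a pole with zero residue, relations \eqref{rec} with $n=2,3,5$ give
\begin{equation}
\begin{gathered}
\sigma=0,\quad 20u_3=2\mu_2u_2-\mu_1,\quad u_2u_3=0\qquad\text{(first kind)},\\
\hat u_2=\sigma/40,\quad 140\hat u_3=2\mu_2\hat u_2-\mu_1\qquad\text{(second kind)}.
\end{gathered}
\label{zero}
\end{equation}

Let $p=0$, $q\ne0$. Then $n_2=0$, $\sigma=0$ and $\mu_2=-6\mu_3\neq0$. By \eqref{zero} each $u_3$ equals $0$ or $-\mu_1/20$. Since $\sum\rho=0$, we have $u_3=0$ and $u_2=\mu_1/(2\mu_2)$ at all poles. Hence $w=u-\mu_1/(2\mu_2)$ has the form $z^{-2}+O(z^2)$ at every pole. The elliptic function $w''-6w^2$ has no poles and is constant. Thus $w$ is a shifted Weierstrass function.

Let $q=0$. If also $p=\sigma=0$, then $\mu_2=\mu_3=0$ and $\mu_1\ne0$. The values $\rho=-\mu_1/20$ and $\hat\rho=-3\mu_1/140$ cannot sum to zero. Therefore $p\ne0$ or $\sigma\ne0$, and in both cases $n_1=0$. Now $\sum\hat\rho=0$ gives $\hat u_3=0$, that is, $10\mu_1=-\sigma\mu_3$. As above, $w=(u-\sigma/40)/3$ is a shifted Weierstrass function.

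\subsection{The case of $pq\ne0$}

Writing the solution as $p^2u(pz)$ and rescaling the parameters, we may assume that $p=1$. We put $q=-r$, so that
\[
\mu_2=7(1-3r),\qquad \mu_3=\tfrac72(r-1).
\]
For an elliptic solution $r=n_1/n_2$ is a positive rational number.

At a pole of the first kind, relations \eqref{rec} with $2\le n\le5$ are equivalent, for any $r$, to
\begin{equation}
\begin{gathered}
\sigma=\tfrac76(15r+7),\qquad \mu_1=-20u_3-(42r+86)u_2-\tfrac{21r+29}{6},\\
u_4=-\tfrac32u_2u_3+\tfrac{21r+33}{80}u_3+\tfrac18u_2-\tfrac{21r+29}{960},\\
C=200u_4+240u_2u_3+120u_3+120u_2^2.
\end{gathered}
\label{first}
\end{equation}
The next two relations become
\begin{gather*}
56u_6=(133-21r)u_5+(\tfrac{353}{3}-77r)u_4+130u_3^2+220u_2u_3-80u_2^3-240u_2^2u_3+\tfrac{21r+29}{6}u_3-D,\\
80u_7+16u_6=(120u_2+99-189r)u_5+(440u_2+\tfrac{21r+29}{3})u_4+(14-42r-240u_2)u_3^2.
\end{gather*}
It is convenient to replace $R$, at poles of both kinds, by
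\[
M=3Q-15R-\tfrac12(63r+175)P-6C\rho-9Du_1.
\]
The sum of $M$ over all poles is zero. This combination contains neither $D$ nor the resonant coefficient $u_5$. Indeed, at a pole of the first kind
\begin{equation}
\begin{gathered}
M=(840r-680)u_4-(504r+2472)u_3^2-2880u_2u_3,\\
Q=Q_0-\tfrac34(40u_2+33-63r)P,\qquad Q_0=(1200u_2+210r-70)(u_4-\tfrac35u_3^2).
\end{gathered}
\label{MQ}
\end{equation}

Let us replace the parameter $\mu_1$ by $\xi$, the parameter $C$ by $E$, and the coefficient $u_2$ by $d$:
\begin{gather*}
\mu_1=-420(r+3)\xi-\tfrac7{60}(189r^2+594r+361),\qquad u_2=20\xi+\tfrac{63r+59}{120}+d,\\
C=21(r+3)\xi(1200\xi-21r-13)+\tfrac7{120}(567r^2+1122r-137)-126(r+3)E.
\end{gather*}
Then \eqref{first} gives $u_3=-(21r+23)\xi-\frac14-\frac{21r+43}{10}d$ and
\begin{equation}
d^2-Ld+E=0,\qquad L=\tfrac{7r+31}{20}-30\xi .
\label{quad}
\end{equation}
So $d$ takes at most two values. Relation \eqref{local} turns into
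\begin{equation}
90(r+3)\,d\,P=\Gamma,\qquad \Gamma=3(r+3)Q_0+2(1-3r)(M+6C\rho+9D).
\label{Gamma}
\end{equation}

At a pole of the second kind, $\hat u_2,\dots,\hat u_7$ are fixed by \eqref{rec}, and \eqref{local} expresses $D$ through $r,\xi,C$. The formulas for $\hat M$ and $D$ are given in Appendix~\ref{a:pol}. The coefficient $\hat u_9$ is an affine function of $\hat u_8$ with slope $-(71r+63)/30$. The relation with $n=10$ is then linear in $\hat u_8$, with coefficient $42(r+3)(r+7)\ne0$. Hence a series of the second kind is determined by $\hat u_{10}$.

We denote by a bar the mean over the poles of the first kind. The condition $r\bar\rho+\hat\rho=0$ reads
\begin{equation}
r(7r+11)\,\bar d=-10(7r^2-2r-9)\xi+\frac{197r^3+7893r^2+13419r+6939}{2160}.
\label{mean}
\end{equation}
By \eqref{quad}, $M$ is an affine function of $d$ (see Appendix~\ref{a:pol}), so \eqref{mean} determines $\bar M$. Multiplying the condition $r\bar M+\hat M=0$ by $(7r+11)/(r+3)$, we obtain
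\begin{equation}
F(r,\xi)+KE=0,\qquad K=\tfrac{84}{25}r(7r+11)(794r^2+3099r+3501)>0.
\label{FE}
\end{equation}
The polynomial $F$ is quadratic in $\xi$ and is written out in Appendix~\ref{a:pol}. Thus all parameters are expressed through $r$ and $\xi$.

\section{The number of poles}

In this section $pq\ne0$. We show that $d$ determines $u_5$, then that there are at most six poles, and finally that there are exactly two.

\subsection{The coefficient $u_5$}

Let us prove that $d\neq0$ at all poles of the first kind. Suppose that $d=0$ at one of them. Then $E=0$, and \eqref{FE} and \eqref{Gamma} give
\begin{equation}
F(r,\xi)=0,\qquad G(r,\xi)\equiv\frac{2r(11r+3)}{r+3}\,\Gamma\big|_{d=E=0}=0.
\label{FG}
\end{equation}
The polynomial $G$ is cubic in $\xi$ and is also given in Appendix~\ref{a:pol}.

First we check that $\xi$ is rational. The roots of \eqref{quad} are $0$ and $L$, so $\bar d=fL$ with rational $f$. If $\xi$ were not rational, \eqref{mean} would hold identically in $\xi$. Elimination of $f$ would give $1567r^3-585r^2-17919r-16983=0$. This cubic keeps its degree and has no roots modulo $7$, so it has no rational roots.

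Now we treat \eqref{FG} in the $23$--adic numbers, with absolute value $|\cdot|$. Modulo $23$ we have
\begin{align*}
F\equiv{}&(17r^4+r^3+17r+4)\xi^2+(20r^5+8r^4+16r^3+22r^2+2)\xi\\
&+14r^7+22r^6+6r^5+21r^4+3r^3+7r^2+10r+13,\\
G\equiv{}&(17r^3+11r^2+21r+7)\xi^3+(18r^5+8r^4+5r^3+2r^2+8r+8)\xi^2\\
&+(22r^6+19r^5+14r^4+10r^3+17r^2+18r+15)\xi\\
&+7r^8+9r^7+8r^6+14r^5+3r^4+3r^3+14r^2+2r+12,
\end{align*}
and no coefficient loses degree in $r$ under the reduction.

Let $|r|>1$. The three terms of $F$ have absolute values $|r|^4|\xi|^2$, $|r|^5|\xi|$ and $|r|^7$. The largest value must occur twice, so $\kappa=\xi^2/r^3$ is a unit. The dominant terms of $F$ and $G$ give $17\kappa+14\equiv0$ and $18\kappa+7\equiv0$, which are incompatible.

Let $|r|\le1$. The leading coefficient of $F$ vanishes modulo $23$ only at $r\equiv18$, where that of $G$ equals $7$. Hence $|\xi|\le1$. Table~\ref{t:23} shows that $(r,\xi)\equiv(0,19)$. At this point $F_rG_\xi-F_\xi G_r\equiv11$. By Hensel's lemma, \eqref{FG} has exactly one $23$--adic solution in this residue class. Substitution shows that it is $(0,-257/7200)$, which contradicts $r>0$.

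\begin{table}[ht]
\centering\footnotesize
\caption{All zeros of $F$ modulo $23$ and the values of $G$ at them.}
\label{t:23}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$r$&0&3&5&7&10&11&13&16&18&19&20&22\\ \hline
$\xi$&15, 19&0, 7&10, 14&5, 12&5, 6&13, 22&2, 18&3, 15&13&0, 10&9, 22&12, 20\\ \hline
$G$&17, 0&10, 4&16, 17&22, 8&14, 6&4, 5&5, 17&16, 14&10&22, 3&11, 16&15, 8\\ \hline
\end{tabular}
\end{table}

Thus $d\ne0$, and \eqref{Gamma} expresses $P$, and with it $u_5$, through $d$. A series of the first kind is therefore determined by $u_2$ and $u_8$.

\subsection{A bound on the number of poles}

Let the roots $d_a,d_b$ of \eqref{quad} occur at $n_a$ and $n_b$ poles, where $n_a\ge n_b\ge0$ and $n_a+n_b=n_1$. For a double root we put $n_b=0$. We give $u,u',u'',u'''$ the weights $2,3,4,5$. Let $V_j$ be the space of elliptic functions which are polynomials of weight at most $j$ in these four functions. We will estimate $\dim V_{16}$ from both sides.

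We label the poles by $(\alpha,\beta)=(u_2,u_8)$ and by $\gamma=\hat u_{10}$, and give $\alpha,\beta,\gamma$ the weights $2,8,10$. Since $\alpha$ takes at most two values, $u_5$ can be written as an affine function of $\alpha$. By \eqref{rec}, $u_n$ and $\hat u_n$ are then polynomials of weight at most $n$ in the labels. Their parts of weight $n$ are the coefficients of formal series
\[
U=z^{-2}+\alpha+\dots+\beta z^6+\dots,\qquad \hat U=3z^{-2}+\gamma z^8+\dots,
\]
which satisfy the truncated equation
\begin{equation}
U''''-20UU''-10U'^2+40U^3=0.
\label{trunc}
\end{equation}
The compatibility conditions for $U$ hold trivially at $n=2$ and by parity at $n=5$. They hold at $n=8$ because the left side of \eqref{trunc} times $U'$ is a total derivative. For $\hat U$ they are trivial.

The labels $(\alpha,\beta)$ are $n_a$ distinct points on one line $\alpha=\mathrm{const}$ and $n_b$ on another. By interpolation in $\beta$, there are polynomials vanishing at these points whose parts of highest weight are $\alpha^2$, $\alpha\beta^{n_b}$ and $\beta^{n_a}$. The quotient by these monomials has dimension $n_1$, so they generate the ideal of all such highest parts. For the second kind this ideal is $(\gamma^{n_2})$. We put
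\[
\mathcal A=\mathbb C[\alpha,\beta]/(\alpha^2,\alpha\beta^{n_b},\beta^{n_a})\ \oplus\ \mathbb C[\gamma]/(\gamma^{n_2}).
\]

For a function from $V_{16}$, the Laurent coefficient at $z^{i-16}$ is a polynomial of weight at most $i$ in the labels. As a function of the pole, it is a combination of the nonzero monomials of $\mathcal A$ of weight at most $i$. Summing over $0\le i\le15$, we see that the collections of principal parts lie in a space of dimension $32+S$. Here $S$ is the sum of the numbers $14,8,6,6$ over those of the monomials $\alpha,\beta,\alpha\beta,\gamma$, respectively, which are nonzero in $\mathcal A$. The residue theorem removes one dimension and the constants add one. Hence
\begin{equation}
\dim V_{16}\le32+S.
\label{up}
\end{equation}

Let $\Phi$ be a homogeneous polynomial of weight $j$ in $u,\dots,u'''$. Its symbol is the element of $\mathcal A$ obtained by substituting $(U,\hat U)$ and setting $z=1$. If $\Phi(u)\in V_{j-1}$, the symbol is zero. Indeed, in this case $\Phi(u)-\Psi(u)=0$ for some $\Psi$ of lower weight. The coefficient at $z^{i-j}$ in this identity is a polynomial vanishing at all labels, and its part of weight $i$ is the corresponding coefficient of $\Phi(U)$ or $\Phi(\hat U)$. So $\dim V_j/V_{j-1}$ is at least the dimension of the space of symbols of weight $j$.

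This dimension is $1$ for $j=0,2,3$. For $j\ge4$ the two constant terms of a symbol can be chosen independently, so the dimension is $2+h_j$, where $h_j$ is the dimension of the space of nilpotent symbols. Together with \eqref{up} this yields
\begin{equation}
h_6+h_7+\dots+h_{16}\le S+3.
\label{cast}
\end{equation}

To estimate $h_j$ we use the quantities of weight zero
\[
X=\frac{U'^2}{4U^3},\qquad Y=\frac{U''}{6U^2},\qquad W=\frac{U'''}{12UU'} .
\]
With $\vartheta=U\,d/dU$ we have $Y=X+\frac13\vartheta X$ and $W=Y+\frac12\vartheta Y$, and \eqref{trunc} becomes
\begin{equation}
6X(W+\vartheta W)+9YW-15Y-5X+5=0.
\label{XYW}
\end{equation}
We take constant multiples of $\alpha U^{-1}$, $\beta U^{-4}$, $\gamma\hat U^{-5}$ as new generators and call them $\alpha,\beta,\gamma$ again. This does not change the relations of $\mathcal A$, and $\vartheta$ multiplies the new generators by $-1,-4,-5$. The linear terms of $X$ are nonzero, and we normalize their coefficients to $3$. Modulo $\alpha^2$ and cubic terms, \eqref{XYW} gives
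\begin{align*}
X&=1+3\alpha+3\beta-\tfrac92\alpha\beta-\tfrac9{22}\beta^2,&3\hat X&=1+3\gamma-\tfrac{18}{23}\gamma^2,\\
Y&=1+2\alpha-\beta+3\alpha\beta+\tfrac{15}{22}\beta^2,&3\hat Y&=1-2\gamma+\tfrac{42}{23}\gamma^2,\\
W&=1+\alpha+\beta-\tfrac92\alpha\beta-\tfrac{45}{22}\beta^2,&3\hat W&=1+3\gamma-\tfrac{168}{23}\gamma^2.
\end{align*}

\begin{table}[ht]
\centering
\caption{Coefficients of six nilpotent elements of $\mathcal A$.}
\label{t:sym}
\begin{tabular}{|c|c|rrrr|rr|}\hline
Element&$j_0$&$\alpha$&$2\beta$&$\alpha\beta/2$&$2\beta^2/11$&$\gamma/9$&$\gamma^2/207$\\ \hline
$X-Y$&6&1&2&$-15$&$-6$&15&$-180$\\
$W-Y$&7&$-1$&1&$-15$&$-15$&15&$-630$\\
$(Y-1)(3Y-1)$&8&4&$-1$&$-12$&24&12&24\\
$(3XW-4X+1)/9$&8&0&0&2&2&$-2$&31\\
$(X+3Y-3YW-1)/12$&9&0&0&1&4&$-1$&93\\
$(Y-1)(X-Y)/2$&10&0&0&7&$-11$&$-5$&$-55$\\ \hline
\end{tabular}
\end{table}

Let us multiply an element of Table~\ref{t:sym} by the unit $U^{j/2}$ for even $j$, or by $U^{(j-3)/2}U'$ for odd $j$. For even $j_0$ we get a polynomial of weight $j$ when $j=j_0$ or $j\ge j_0+2$. For odd $j_0$ we get one when $j\ge j_0$ is odd. So $h_j$ is at least the rank of these rows, restricted to any columns whose monomials are nonzero in $\mathcal A$. The ranks are listed in Table~\ref{t:rank}.

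\begin{table}[ht]
\centering\small
\caption{Lower bounds for $h_j$. In the rows with $\eta$ we assume $n_a\ge3$ and take $\eta=\beta^2$, or assume $n_2\ge3$ and take $\eta=\gamma^2$.}
\label{t:rank}
\begin{tabular}{|ccc|l|l|c|c|}\hline
$n_a$&$n_b$&$n_2$&Columns&Ranks for $j=6,\dots,16$&Sum&$S+3$\\ \hline
1&0&$\ge2$&$\gamma$&$1,\dots,1$&11&9\\
$\ge2$&0&$\ge2$&$\beta,\gamma$&$1,1,2,\dots,2$&20&17\\
$\ge3$&0&1&$\beta,\beta^2$&$1,1,2,\dots,2$&20&11\\
1&1&$\ge3$&$\alpha,\gamma,\gamma^2$&$1,1,2,3,\dots,3$&28&23\\
$\ge3$&1&1&$\alpha,\beta,\beta^2$&$1,1,3,\dots,3$&29&25\\
$\ge2$&1&$\ge2$&$\alpha,\beta,\gamma,\eta$&$1,1,3,3,4,\dots,4$&36&31\\
$\ge3$&$\ge2$&1&$\alpha,\beta,\alpha\beta,\beta^2$&$1,1,3,3,4,\dots,4$&36&31\\
$\ge2$&$\ge2$&$\ge2$&$\alpha,\beta,\alpha\beta,\gamma,\eta$&$1,1,3,3,4,4,4,5,4,5,4$&38&37\\ \hline
\end{tabular}
\end{table}

Every row of Table~\ref{t:rank} contradicts \eqref{cast}. Thus $(n_a,n_b,n_2)$ is one of the triples
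\begin{equation}
(1,0,1),\ (2,0,1),\ (1,1,1),\ (1,1,2),\ (2,1,1),\ (2,1,2),\ (2,2,1),\ (2,2,2).
\label{list}
\end{equation}

\subsection{The remaining configurations}
\label{s:rest}

Each triple fixes $r$ and $\chi=(n_a-n_b)/n_1$. Since $2\bar d-L=\chi(d_a-d_b)$, Eqs.~\eqref{quad} and \eqref{FE} give
\begin{equation}
K(L-2\bar d)^2=\chi^2(KL^2+4F),
\label{xi}
\end{equation}
where $\bar d$ is taken from \eqref{mean}. This is a quadratic equation for $\xi$. At $\chi=0$ we replace it by the linear equation $L=2\bar d$. For each root we find $d_a,d_b,C,D,\hat P$, and then $P_a,P_b$ from \eqref{Gamma}. These numbers must satisfy one more residue condition,
\[
T\equiv n_aP_a+n_bP_b+n_2\hat P=0.
\]
They are algebraic, so a root is ruled out if $T$ is nonzero modulo a prime ideal above some prime $\ell$. This is done in Table~\ref{t:cases}. In each row the leading coefficient of the equation for $\xi$ and all denominators are invertible modulo $\ell$.

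\begin{table}[ht]
\centering
\caption{Values modulo $\ell$ for the triples \eqref{list}.}
\label{t:cases}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$(n_a,n_b,n_2)$&$\ell$&$\xi$&$d_a,d_b$&$C$&$D$&$P_a,P_b$&$\hat P$&$T/\gcd(n_a,n_b,n_2)$\\ \hline
$(1,0,1)$&23&9&22&10&17&5&5&10\\ \hline
$(2,0,1)$&23&15&16&4&7&20&12&6\\
&23&20&1&22&11&12&21&22\\ \hline
$(1,1,1)$, $(2,2,2)$&13&10&8, 3&4&2&6, 3&6&2\\ \hline
$(1,1,2)$&23&1&9, 2&20&11&2, 0&11&1\\ \hline
$(2,1,1)$&11&0&4, 3&1&0&1, 10&8&9\\
&11&9&7, 5&3&1&9, 9&4&9\\ \hline
$(2,1,2)$&11&4&4, 1&2&4&9, 1&4&5\\ \hline
$(2,2,1)$&23&0&9, 2&9&12&9, 18&12&20\\ \hline
\end{tabular}
\end{table}

Two roots do not appear in the table. For $(2,1,2)$ Eq.~\eqref{xi} has negative discriminant. Since $T$ is a rational function of $\xi$ with rational coefficients, ruling out one of the two conjugate roots rules out both. For $(1,0,1)$ the roots are $-24857/280800$, which is in the table, and
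\[
\xi=-\frac{85013}{839700}.
\]

Only this value survives. Here $r=1$, that is, $\mu_3=0$, and all parameters and the coefficients $u_2$, $u_5$ are fixed. The residue of $u'^3$ equals $72u_0^2u_8$ plus a polynomial in $u_0,\dots,u_7$. Since $\hat u_8$ is fixed, the residue theorem for $u'^3$ fixes $u_8$ too. Thus, up to scaling and shift, there is at most one elliptic solution with $pq\ne0$.

\section{Periodic structures}

\subsection{Elliptic solutions}

We can now state the classification. We write $\wp=\wp(z-z_0;g_2,g_3)$, where $z_0$ is arbitrary and $g_2^3\ne27g_3^2$.

\medskip\noindent
\textbf{Theorem.} \emph{Let $\mu_1,\mu_2,\mu_3,\sigma$ be complex numbers, not all zero. The nonconstant elliptic solutions of Eq.~\eqref{ode} are exactly the following.}

\emph{At $\mu_2=-6\mu_3\ne0$ and $\sigma=0$,}
\begin{equation}
y=-2\wp+h,\quad h=\frac{\mu_1}{6\mu_3},\quad C_0=2g_2+30h^2,\quad C_1=-4g_3-8hg_2+20h^3.
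\label{solI}
\end{equation}

\emph{At $\mu_2=-2\mu_3$ and $10\mu_1=-\sigma\mu_3$,}
\begin{equation}
y=-6\wp+h,\quad h=-\frac{\sigma}{20},\quad C_0=42g_2+30h^2,\quad C_1=108g_3-48hg_2+20h^3.
\label{solII}
\end{equation}

\emph{At $\mu_3=0$ and $\mu_2\ne0$, with the other constants as in Appendix~\ref{a:par},}
\begin{equation}
y=-\frac32\left[\frac{\wp'+B}{\wp-A}\right]^2-\frac{\mu_2}{14}\,\frac{\wp'+B}{\wp-A}+4\wp-\frac{451133\mu_2^2}{16458120}.
\label{solIII}
\end{equation}

\medskip
Indeed, for $pq=0$ Section~\ref{s:pq} gives the forms \eqref{solI} and \eqref{solII}. Substitution into Eq.~\eqref{ode} shows that they are solutions precisely for the stated $C_0$ and $C_1$. Function \eqref{solIII} is the solution found in \cite[Eq.~(29)]{KS}. It has $pq\ne0$, and by Section~\ref{s:rest} it is the only such solution. Families \eqref{solI} and \eqref{solII} with $\mu_3\ne0$ are also in \cite{KS}. What is new is that there are no other elliptic solutions.

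Let us discuss some consequences. With respect to its full period lattice, an elliptic solution has order two or four. In particular, the solutions of orders four and six obtained in \cite{KS} at $\mu_2=-6\mu_3$ and $\mu_2=-2\mu_3$ are the functions \eqref{solI} and \eqref{solII}, written on sublattices of index two and three.

For real $\mu_2$, solution \eqref{solIII} cannot be both real and smooth on the real axis. It has one pole of each kind. If it is real, complex conjugation fixes each pole modulo periods. The fixed points form the real axis and at most one more horizontal line. If neither pole were real, their difference $a$ would be real modulo periods. Since $g_2,g_3>0$, we would have $\wp(a)>0$, whereas $\wp(a)=A<0$.

Thus, for real parameters, every smooth real elliptic traveling wave of Eq.~\eqref{pde} is a cnoidal wave, with one crest in its least period.

\subsection{A periodic wave which is not cnoidal}

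Other periodic structures have to be sought outside the elliptic functions. We put $p=1$, allow $r$ to be arbitrary, and look for a solution of Eq.~\eqref{u} in the form
\begin{equation}
u=-(\ln\tau)''+(\ln\tau)'+c,\qquad \tau=\lambda-\cos kz,\qquad k>0,\quad\lambda>1.
\label{ans}
\end{equation}
Let
\[
\nu=\frac{k^2}{2(1-\lambda^2)},\qquad \zeta^2=\frac{2\nu-k^2}{4},\qquad \omega=-\frac{k^2}{12}-\frac\nu2 .
\]
Function \eqref{ans} has two complex conjugate poles per period. At these poles $u_0=u_1=1$ and
\[
u_2=c-\omega\pm\zeta,\qquad u_3=\omega\mp\nu\zeta,\qquad u_4=\frac{k^4}{240}+\frac{\nu(3\nu-k^2)}4\pm\frac{\nu\zeta}2 .
\]
Suppose that \eqref{first} holds for both signs. Then the left side of Eq.~\eqref{u} is a rational function of $e^{ikz}$ with no poles, including at $0$ and $\infty$. It is a constant, which we take as $D$.

The parts of \eqref{first} that are odd in $\zeta$ are equivalent to
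\begin{equation}
21r=10\nu-43,\qquad c=\frac{\nu^2(\nu+4)}{12},\qquad k^2=-\nu(\nu+1)(\nu+2)-1.
\label{ck}
\end{equation}
The even part of the relation for $u_4$ then reduces to
\[
\nu(\nu+1)(\nu+2)(2\nu^3+11\nu^2-41\nu-26)=0.
\]
The remaining relations define $\sigma$, $\mu_1$ and $C$. Comparing the limits $u\to c\pm ik$ in Eq.~\eqref{u}, we get $C=40(3c^2-k^2)$.

The cubic factor equals $-18$ at $\nu=-8$ and $114$ at $\nu=-7$. Let $\nu\approx-7.89$ be its root between these points. Then $k^2>0$ and $\lambda^2=1-k^2/(2\nu)>1$, as required. Restoring the scale, we find for every real $p\neq0$ the solution
\begin{equation}
v=2(\partial_x^2-p\,\partial_x)\ln\Big[\lambda-\cos\big(kp(x-C_0t)\big)\Big]-2cp^2,\qquad C_0=40(3c^2-k^2)p^4,
\label{new}
\end{equation}
of Eq.~\eqref{pde}, where $c$ and $k$ are given by \eqref{ck} and
\[
\mu_1=\frac{20\nu^2-185\nu-128}{3}p^3,\quad \mu_2=10(5-\nu)p,\quad \mu_3=\frac{5\nu-32}{3}p,\quad \sigma=\frac{25\nu-83}{3}p^2 .
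\]

Wave \eqref{new} is real, smooth and periodic. Its profile is not symmetric about any point, because all its poles have the same nonzero residue and a reflection changes the sign of residues. In particular, it is not cnoidal. For $p<0$ we have $\mu_1<0$, $\mu_2<0$ and $\mu_3>0$, which are the signs for a film on an inclined plane.

\section{Conclusion}

We have found all elliptic traveling waves of the perturbed Burgers--Korteweg--de Vries equation outside the Lax case. Although its Laurent series contain arbitrary coefficients, only the orders two and four occur, and the smooth real elliptic waves are cnoidal. We have also obtained an exact asymmetric periodic wave for a medium with dissipation and instability. We have not classified the meromorphic solutions that are not elliptic, and we have not studied the stability of wave \eqref{new}.

\appendix

\section{Expressions used in the residue conditions}
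\label{a:pol}

Let $H=r^2(83r^2+588r+441)$. At a pole of the second kind, \eqref{rec} gives
\begin{align*}
\hat u_2={}&\frac{47r^2+210r+147}{720},\qquad
\hat u_3=3(r+3)\xi+\frac{667r^3+6213r^2+13149r+6939}{21600},\\
840\hat u_4={}&3C+14(31r+3)\hat u_3-360\hat u_2^2-H/108,\\
720\hat u_5={}&680r\hat u_4-720\hat u_2\hat u_3-120r^2\hat u_3+120r\hat u_2^2-rC,\\
\hat M={}&168(41r+3)\hat u_3^2-\tfrac{14}{45}(1807r^4-1827r^3-1917r^2+4563r+2646)\hat u_3\\
&-\tfrac r{15}(53r^2-33r-96)(C-120\hat u_2^2)+\tfrac{rH}{972}(29r^2-15r-36).
\end{align*}
Relation \eqref{local} at this pole is equivalent to
\begin{align*}
36r(11r+3)D={}&14400(19r+3)\hat u_3\hat u_4-\tfrac{2r}3(76669r^3+55839r^2-2709r-6615)\hat u_4\\
&+12(15379r^2+2244r-2079)\hat u_3^2-2880r(11r+3)\hat u_2^3\\
&+\tfrac1{240}(244721r^5+8071839r^4+9325134r^3\\
&\qquad\quad+1680210r^2-842751r-194481)\hat u_3\\
&+\tfrac{rH}{77760}(62837r^3-7233r^2-31437r-6615).
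\end{align*}
At a pole of the first kind, \eqref{MQ} and \eqref{quad} give
\begin{align*}
M={}&M_0+M_1d+\tfrac{126}{25}(r+3)(21r+43)(21r+58)E,\\
M_0={}&-504(r+3)(21r+13)(21r+23)\xi^2\\
&+21(441r^3+1659r^2+1647r+317)\xi+147r^2+322r+123,\\
M_1={}&\tfrac{756}5(r+3)(147r^2+1162r+1863)\xi\\
&-\tfrac{21}{250}(9261r^4+102312r^3+454314r^2+916648r+693401).
\end{align*}
Substituting these expressions into the definitions of $F$ and $G$, we obtain $F=F_2\xi^2+F_1\xi+F_0$ and $G=G_3\xi^3+G_2\xi^2+G_1\xi+G_0$, where
{\small
\begin{align*}
F_2={}&-336(11116r^4+50963r^3+46713r^2-70695r-75897),\\
F_1={}&\tfrac7{100}(921669r^5+9901887r^4+34853594r^3+43781478r^2+4467681r-12270501),\\
F_0={}&-\tfrac1{19440000}(885703539r^7-1243033059r^6-8963939853r^5+303223316805r^4\\
&+1827721543905r^3+3899438901567r^2+3548761339833r+1227643085151),\\
G_3={}&-1296000(171r^3+43r^2-219r-27),\\
G_2={}&72(261861r^5+274339r^4-14312r^3+427356r^2+208467r+3537),\\
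G_1={}&-\tfrac1{1200}(176989581r^6+1827447168r^5+3332333025r^4-800434080r^3\\
&-2368895625r^2-273380832r+79080219),\\
G_0={}&\tfrac1{77760000}(69520234239r^8-258538572084r^7-5000866938072r^6-13671126196452r^5\\
&-10144380349170r^4+807505690212r^3+2615405271408r^2+188845726644r-84398217381).
\end{align*}}

\section{Parameters of the fourth--order solution}
\label{a:par}

The constants of solution \eqref{solIII} are \cite[Table B.1]{KS}
\begin{gather*}
\sigma=\frac{11\mu_2^2}{84},\quad \mu_1=-\frac{36607\mu_2^3}{2743020},\quad
A=-\frac{17845\mu_2^2}{6583248},\quad B=\frac{199\mu_2^3}{1097208},\\
g_2=\frac{205677481\mu_2^4}{3611596185792},\quad g_3=\frac{1490990741389\mu_2^6}{35664050050384218624},\\
C_0=\frac{9373459\mu_2^4}{1279618830},\quad C_1=-\frac{2269740279082\mu_2^6}{64496618291348775}.
\end{gather*}

\begin{thebibliography}{99}

\bibitem{KS14} N.A. Kudryashov, D.I. Sinelshchikov, Extended models of non-linear waves in liquid with gas bubbles, Int. J. Non-Linear Mech. 63 (2014) 31--38.

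\bibitem{DL} M.C. Depassier, J.A. Letelier, Fifth order evolution equation for long wave dissipative solitons, Phys. Lett. A 376 (2012) 452--456.

\bibitem{KS} N.A. Kudryashov, D.I. Sinelshchikov, Periodic structures described by the perturbed Burgers--Korteweg--de Vries equation, arXiv:1608.00833.

\bibitem{GW} F. Gesztesy, R. Weikard, Picard potentials and Hill's equation on a torus, Acta Math. 176 (1996) 73--107.

\bibitem{Er} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, arXiv:nlin/0504053.

\bibitem{DK11} M.V. Demina, N.A. Kudryashov, On elliptic solutions of nonlinear ordinary differential equations, Appl. Math. Comput. 217 (2011) 9849--9853.

\bibitem{CMNW} R. Conte, M. Musette, T.W. Ng, C. Wu, All meromorphic traveling waves of cubic and quintic complex Ginzburg--Landau equations, arXiv:2307.04220.

\bibitem{DK12} M.V. Demina, N.A. Kudryashov, Elliptic solutions in the H\'enon--Heiles model, arXiv:1208.0726.

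\bibitem{De} M.V. Demina, Meromorphic solutions of autonomous ordinary differential equations without the finiteness property, J. Math. Anal. Appl. 516 (2022), no.~2.

\bibitem{Hone} A.N.W. Hone, Non-existence of elliptic travelling wave solutions of the complex Ginzburg--Landau equation, Physica D 205 (2005) 292--306.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P.A. Griffiths, J. Harris, Geometry of Algebraic Curves, Vol.~I, Springer, New York, 1985.

\end{thebibliography}

\end{document}
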